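\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ctype}{ctype}

\begin{document}
\title{The Chen--Haiman conjecture for skew-linked modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Haiman attached a graded $\Sym_n$-module to every skew diagram whose row lengths and column lengths are both weakly decreasing. They conjectured that its character is a Catalan function, or equivalently a sum over catabolizable tableaux. Kato proved this for the diagrams that give $k$-Schur functions. We prove it for all such diagrams, and show that the construction works over $\ZZ$, with graded dimension independent of the characteristic. A consequence is a transposition symmetry for these Catalan functions.
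\end{abstract}

\maketitle

\section{Introduction}

The Garsia--Procesi module $R_\lambda$ is a graded quotient of $\QQ[y_1,\dots,y_n]$ on which $\Sym_n$ acts \cite{GP}. Its Frobenius series is a sum over standard tableaux,
\begin{equation}\label{e GP}
\F_{R_\lambda}(t)=\sum_{\ctype(T)\trianglerighteq\lambda}t^{\mathrm{cocharge}(T)}s_{\sh(T)},
\end{equation}
where $\ctype$ is the catabolizability statistic computed by Blasiak's insertion algorithm \cite{B1}. That algorithm belongs to a larger effort \cite{SW,LLM,B2} to match sets of catabolizable tableaux with naturally defined modules.

Chen and Haiman \cite{C} proposed a common framework for such formulas. Let $\theta=\kappa/\eta$ be a skew diagram whose row lengths, read from the top, form a partition $\lambda$, and whose column lengths, read from the left, form a partition $\mu'$. They defined a module $M_{\lambda,\mu}$ by a graded version of the construction of a Specht module. They also defined a set of roots $\Psi(\theta)$, and conjectured that the Frobenius series of $M_{\lambda,\mu}$ is the Catalan function $H(\Psi(\theta);\lambda)$. The definitions are in \textsection\ref{s defs}. The modules $M_{\lambda,\mu}$ include the Specht modules ($\mu=\lambda$) and the duals of the $R_\lambda$ ($\mu=(n)$).

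\begin{theorem}\label{t main}
For every such diagram $\theta=\kappa/\eta$, with transpose $\theta'$:
\begin{enumerate}
\item[(i)] $\F_{M_{\lambda,\mu}}(t)=H(\Psi(\theta);\lambda)(x;t)$.
\item[(ii)] The integral pairing that defines $M_{\lambda,\mu}$ has, in each degree, the same rank over every field.
\item[(iii)] $H(\Psi(\theta');\mu')(x;t)=t^{|\eta|}\,\omega H(\Psi(\theta);\lambda)(x;t^{-1})$.
\end{enumerate}
\end{theorem}

Blasiak, Morse and Pun \cite{BMP} expressed every Catalan function of partition weight as a sum over catabolizable tableaux. So (i) gives a formula like \eqref{e GP} for every $M_{\lambda,\mu}$.

When $\theta$ is a $k$-skew diagram, the Catalan function is a $k$-Schur function \cite{BMPS}, and (i) is a theorem of Kato \cite{K2}; see also \cite{K3}. The corresponding transposition symmetry for sequences of rectangles is due to Schilling--Warnaar \cite{ScW} and Shimozono \cite{Sh}.

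The geometric method we use is not new. The relation between Catalan functions and affine Demazure modules is from \cite{BMP}. The varieties in \textsection\ref{ss variety} are versions of those of Kato \cite{K1}, and the idea of using a dense orbit on them should also be credited to his work on the $k$-Schur case. Our contribution is to identify the Chen--Haiman pairing, for every diagram and over $\ZZ$, with the orbit map of a single product of Pl\"ucker vectors. The theorem then follows from the known cohomology of line bundles on Bott--Samelson varieties.

We fix definitions in \textsection\ref{s defs}, and prove the theorem and its corollaries in \textsection\ref{s proof}.

\section{Skew-linked partitions and their modules}\label{s defs}

\subsection{}
Diagrams are in English notation, $\lambda'$ is the conjugate of $\lambda$, and $[n]=\{1,\dots,n\}$. Throughout, $\lambda$ is a partition of $n$ with $\ell$ nonzero parts. The involution $\omega$ sends $s_\nu$ to $s_{\nu'}$, and $S^\nu$ is the rational Specht module.

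A \emph{module} is a graded module over $\ZZ[y_1,\dots,y_n]\rtimes\Sym_n$, with $\deg y_i=1$. Its Frobenius series $\F_M(t)$ is that of $M\otimes\QQ$. The graded dual $M^\vee$ is a module by the rules $(w\phi)(f)=\phi(w^{-1}f)$ and $(y_i\phi)(f)=\phi(y_if)$.

For $\gamma\in\ZZ^\ell$ put $s_\gamma=\det(h_{\gamma_i+j-i})$. For a set $\Psi$ of pairs $1\le i<j\le\ell$, the \emph{Catalan function} is
\begin{equation}\label{e Catalan}
H(\Psi;\lambda)(x;t)=\prod_{(i,j)\in\Psi}(1-tR_{ij})^{-1}s_\lambda ,
\end{equation}
where the raising operator $R_{ij}$ adds $1$ to entry $i$ of the subscript and subtracts $1$ from entry $j$. Only finitely many terms are nonzero.

\subsection{}
A skew diagram $\theta=\kappa/\eta$ with $\ell$ rows \emph{links} $\lambda$ to a partition $\mu$ if
\[
\kappa_i-\eta_i=\lambda_i\quad\text{and}\quad\kappa'_j-\eta'_j=\mu'_j\qquad\text{for all }i,j.
\]
We then say that $\lambda$ is \emph{skew-linked} to $\mu$. The transpose $\theta'$ links $\mu'$ to $\lambda'$. The root set of Chen and Haiman is
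\[
\Psi(\theta)=\{(i,j):\eta_i>0,\ \ i+\mu'_{\eta_i}\le j\le\ell\}.
\]

It helps to encode this by a map. A \emph{link} on $[\ell]$ is a strictly increasing map $\sigma:[m]\to[\ell]$, for some $0\le m<\ell$, with $\sigma(i)>i$ for all $i$. Put
\[
\Psi_\sigma=\{(i,j):i\le m,\ \sigma(i)\le j\le\ell\}.
\]
The maximal sequences $i,\sigma(i),\sigma^2(i),\dots$ are the \emph{strands} of $\sigma$. There are $s=\ell-m$ of them, and they partition $[\ell]$. Number them in increasing order of their first elements. Let $p(i)$ be the number of the strand containing $i$, and let $r(i)$ count the elements before $i$ in that strand. Set
\begin{equation}\label{e mu d}
\mu_p=\sum_{p(i)=p}\lambda_i,\qquad d=\sum_{i=1}^\ell r(i)\lambda_i .
\end{equation}

\begin{lemma}\label{l link}
\begin{enumerate}
\item[(i)] For any link $\sigma$, the sequence $\mu$ in \eqref{e mu d} is a partition, and some diagram $\kappa/\eta$ with $|\eta|=d$ links $\lambda$ to $\mu$.
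\item[(ii)] If $\theta=\kappa/\eta$ links $\lambda$ to $\mu$, then $\Psi(\theta)=\Psi_\sigma$ for a link $\sigma$ for which \eqref{e mu d} gives this $\mu$ and $d=|\eta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), define
\begin{equation}\label{e kappa}
\kappa_i=\sum_{r\ge0}\lambda_{\sigma^r(i)},\qquad \eta_i=\sum_{r\ge1}\lambda_{\sigma^r(i)},
\end{equation}
omitting undefined terms. If $i<i'$ and $\sigma^r(i')$ is defined, then $\sigma^r(i)$ is defined and smaller. Hence $\kappa$, $\eta$ and $\mu$ are partitions. The rows of $\kappa/\eta$ indexed by strand $p$ occupy disjoint intervals of columns, with union $[\mu_p]$. So column $j$ has length $\mu'_j$. Finally, $\lambda_i$ is counted $r(i)$ times in $|\eta|$.

For (ii), let $m$ be the number of nonzero parts of $\eta$, and put $\sigma(i)=i+\mu'_{\eta_i}$ for $i\le m$. This map is strictly increasing. It satisfies $\sigma(i)>i$ because column $\kappa_1$ of $\theta$, and hence every earlier column, is nonempty. If $j=\eta_i$, then $\eta'_{j+1}<i\le\eta'_j$, and so
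\[
\kappa'_{j+1}=\eta'_{j+1}+\mu'_{j+1}<\sigma(i)\le\eta'_j+\mu'_j=\kappa'_j .
\]
Thus $\sigma(i)\le\ell$ and $\kappa_{\sigma(i)}=\eta_i=\kappa_i-\lambda_i$. It follows that $\kappa$ and $\eta$ are given by \eqref{e kappa}, and the proof of (i) identifies $\mu$ and $d$.
\end{proof}

\subsection{}
Consider the two modules
\[
P_\lambda=\bigl(\Ind_{\Sym_{\lambda'}}^{\Sym_n}\sgn\bigr)\otimes\ZZ[y],\qquad
Q_\mu=\bigl(\Ind_{\Sym_{\mu}}^{\Sym_n}\mathbf 1\bigr)\otimes\ZZ[y].
\]
A \emph{pairing of degree $e$} is an $\Sym_n$-invariant bilinear map $\beta:P_\lambda\times Q_\mu\to\ZZ$ with $\beta(y_if,g)=\beta(f,y_ig)$, which vanishes on homogeneous $f,g$ unless $\deg f+\deg g=e$. Such pairings correspond to the $\Sym_\mu$-invariant elements of degree $-e$ in $P_\lambda^\vee$.

\begin{proposition}[\cite{C}]\label{p Chen}
If $\kappa/\eta$ links $\lambda$ to $\mu$, then there is no nonzero pairing of degree less than $d=|\eta|$, and the pairings of degree $d$ form an infinite cyclic group.
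\end{proposition}

We include a proof in \textsection\ref{ss wedge}. Let $\beta_{\lambda,\mu}$ generate this group. The \emph{skew-linked module} is
\[
M_{\lambda,\mu}=P_\lambda/\{f:\beta_{\lambda,\mu}(f,Q_\mu)=0\}.
\]
Chen and Haiman work with its complexification.

We have $P_{\mu'}=Q_\mu\otimes\sgn$ and $Q_{\lambda'}=P_\lambda\otimes\sgn$. So $\beta_{\mu',\lambda'}$ is, up to sign, $\beta_{\lambda,\mu}$ with its arguments exchanged. Over $\QQ$, the module $M_{\mu',\lambda'}$ is therefore $M_{\lambda,\mu}^\vee\otimes\sgn$ shifted by $d$, and
\begin{equation}\label{e dual}
\F_{M_{\mu',\lambda'}}(t)=t^d\,\omega\F_{M_{\lambda,\mu}}(t^{-1}).
\end{equation}

\begin{example}
The diagram $\theta=5321/21$ links $\lambda=3221$ to $\mu=53$. Its strands are $\{1,3\}$ and $\{2,4\}$, and $\Psi(\theta)=\{(1,3),(1,4),(2,4)\}$. Formula \eqref{e Catalan} gives
\[
H(\Psi(\theta);\lambda)=s_{3221}+t(s_{4211}+s_{422}+s_{332})+t^2(s_{521}+s_{431})+t^3s_{53}.
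\]
This is not a $k$-Schur function for any $k$. For the transposed diagram, $\Psi(\theta')=\{(1,3),(1,4),(1,5),(2,5)\}$, and
\[
H(\Psi(\theta');\mu')=s_{22211}+t(s_{32111}+s_{3221})+t^2(s_{4211}+s_{3311}+s_{332})+t^3s_{431}.
\]
\end{example}

\section{The character of a skew-linked module}\label{s proof}

Fix a link $\sigma$ on $[\ell]$, and define $\mu$ and $d$ by \eqref{e mu d}. By Lemma \ref{l link}, this covers all skew-linked pairs.

\subsection{}\label{ss wedge}
Let $\kk$ be an algebraically closed field. Fix $N>n$, and let $V=\kk^N$ with basis $e_1,\dots,e_N$. The space
\[
E=V((z))/zV[[z]]
\]
has basis $e_pz^{-r}$, for $p\in[N]$ and $r\ge0$. Multiplication by $z$ is surjective on $E$ and has kernel $V$. The group $G=GL_N(\kk[[z]])$ is the group of $\kk[z]$-linear automorphisms of $E$. It acts on
\[
W=\textstyle\bigwedge^{\lambda'_1}E\otimes\bigwedge^{\lambda'_2}E\otimes\cdots\otimes\bigwedge^{\lambda'_{\lambda_1}}E .
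\]
A \emph{basis tensor} is a nonzero tensor product of wedges of vectors $e_pz^{-r}$, taken up to sign. Its \emph{depth} is the sum of the numbers $r$, and its \emph{weight} records how often each $p$ occurs. The part of $W$ of a given depth is a polynomial representation of $GL(V)$ of degree $n$.

A basis tensor of weight $1^n$ amounts to an ordered set partition of $[n]$ with block sizes $\lambda'_j$, together with an exponent $r_i$ for each $i\in[n]$. Let $\Sym_n$ permute $e_1,\dots,e_n$, and let $y_i$ multiply the factor $e_iz^{-r_i}$ by $z$. Then
\begin{equation}\label{e weight space}
W_{1^n}\cong P_\lambda^\vee\otimes\kk ,
\end{equation}
with depth $e$ corresponding to degree $-e$. This identification is defined over $\ZZ$.

Put $b_i=e_{p(i)}z^{-r(i)}$. Then $zb_{\sigma(i)}=b_i$, and $zb_i=0$ when $i$ begins a strand. The basis tensor
\[
v=\bigotimes_{j=1}^{\lambda_1}\,b_1\wedge b_2\wedge\cdots\wedge b_{\lambda'_j}
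\]
contains $b_i$ exactly $\lambda_i$ times. So it has weight $\mu$ and depth $d$.

\begin{lemma}\label{l minimal}
Every basis tensor of weight $\mu$ other than $v$ has depth greater than $d$.
\end{lemma}

\begin{proof}
Extend $\sigma$ to all positive integers by $\sigma(i)=i+s$ for $i>m$. The extension is strictly increasing, and its new values are exactly the integers greater than $\ell$. Each of the $s$ strands becomes infinite, and $i\mapsto b_i$ extends to a bijection from $\ZZ_{>0}$ to $\{e_pz^{-r}:p\le s,\ r\ge0\}$.

The number $K(i)=\sigma^R(i)/s-R$ does not depend on $R$ once $R$ is large. The function $K$ is strictly increasing and satisfies $K(\sigma(i))=K(i)+1$. Hence $K(i)=r(i)+u_{p(i)}$ for some constants $u_1,\dots,u_s$.

A basis tensor of weight $\mu$ has the form $\bigotimes_j\bigwedge_{i\in B_j}b_i$, where $B_j\subset\ZZ_{>0}$ and $|B_j|=\lambda'_j$. Its depth is
\[
\sum_j\sum_{i\in B_j}K(i)-\sum_pu_p\mu_p .
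\]
The last sum is fixed, and the first is smallest exactly when $B_j=[\lambda'_j]$ for all $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p Chen}]
Take $\kk=\CC$. By Schur--Weyl duality, $(W_{1^n})^{\Sym_\mu}$ and $W_\mu$ have the same dimension in each depth. By \eqref{e weight space} and Lemma \ref{l minimal}, the free abelian group of pairings of degree $e$ has rank $0$ for $e<d$ and rank $1$ for $e=d$.
\end{proof}

Let $D\subseteq W$ be the linear span of the orbit $Gv$. It is stable under $GL(V)$ and under rescaling $z$, so it is graded by weight and depth.

\begin{lemma}\label{l pairing}
Under \eqref{e weight space}, $D_{1^n}$ is the image of the map $Q_\mu\otimes\kk\to P_\lambda^\vee\otimes\kk$ defined by $\beta_{\lambda,\mu}$.
\end{lemma}

\begin{proof}
Write a $\kk[z]$-linear endomorphism $\xi$ of $E$ as
\[
\xi(e_pz^{-r})=\sum_{i,k}\xi_{i,p,k}\,e_iz^{k-r}.
\]
The vector $\xi v$ is a polynomial in finitely many of the $\xi_{i,p,k}$. Invertibility is a dense open condition, so $D$ is spanned by the coefficients of this polynomial. The coefficients of weight $1^n$ are those of the monomials
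\begin{equation}\label{e monomial}
\xi_{1,p_1,k_1}\,\xi_{2,p_2,k_2}\cdots\xi_{n,p_n,k_n},
\end{equation}
where the word $\mathbf p=p_1\cdots p_n$ has content $\mu$.

The tensor $v$ has $\mu_p$ factors of the form $e_pz^{-r}$. For each $p$, label these factors bijectively by $\{i:p_i=p\}$, and replace $e_p$ by $e_i$ in the factor labeled $i$. Let $g_{\mathbf p}$ be the sum of the resulting tensors over all labelings. The coefficient of \eqref{e monomial} is then $y_1^{k_1}\cdots y_n^{k_n}g_{\mathbf p}$.

The elements $\mathbf p\otimes y^k$ form a basis of $Q_\mu$, and $\mathbf p\otimes y^k\mapsto y^kg_{\mathbf p}$ is a module map $Q_\mu\to P_\lambda^\vee$ over $\ZZ$. It defines a pairing of degree $d$. Different labelings give different basis tensors, so $g_{\mathbf p}$ is nonzero and its nonzero coefficients are $\pm1$. This pairing is therefore $\pm\beta_{\lambda,\mu}$.
\end{proof}

\subsection{}\label{ss variety}
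For $j\in[\ell]$, let $a(j)$ be the number of $i\le m$ with $\sigma(i)\le j$. The function $a$ is weakly increasing, $a(j)<j$, and $(i,j)\in\Psi_\sigma$ if and only if $i\le a(j)$. Define
\[
X=\{\,0=U_0\subset U_1\subset\cdots\subset U_\ell\subset E:\ \dim U_j=j,\ \ zU_j\subseteq U_{a(j)}\,\}.
\]
Given $U_1,\dots,U_{j-1}$, the choice of $U_j$ is the choice of a line in
\[
\mathcal E_j=z^{-1}U_{a(j)}/U_{j-1},
\]
a space of dimension $N+a(j)-j+1$. Here $z^{-1}$ means preimage in $E$. Thus $X$ is a tower of projective bundles. In particular it is smooth, projective and irreducible.

Each point of $X$ determines the line
\begin{equation}\label{e line}
\textstyle\bigotimes_j\bigwedge^{\lambda'_j}U_{\lambda'_j}\ \subset\ W .
\end{equation}
Let $\LL$ be the dual of the line bundle formed by these lines. Equivalently, $\LL=\bigotimes_i(U_i/U_{i-1})^{\otimes(-\lambda_i)}$.

\begin{lemma}\label{l dense}
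The $G$-orbit of the flag $U_j=\langle b_1,\dots,b_j\rangle$ is dense in $X$. Consequently $D$ is the span of all the lines \eqref{e line}.
\end{lemma}

\begin{proof}
The conditions $zU_j=U_{a(j)}$, for all $j$, define an open subset of $X$ that contains the given flag. Take any flag $U_\bullet$ in this subset. We choose vectors $b'_j\in U_j\setminus U_{j-1}$ in order.

If $j$ begins a strand, then $zU_j=zU_{j-1}$, so we can choose $b'_j$ with $zb'_j=0$. If $j=\sigma(i)$, then $zU_j=U_i$ and $zU_{j-1}=U_{i-1}$. In this case let $b'_j$ be any preimage of $b'_i$ in $U_j$. It does not lie in $U_{j-1}$.

Now define $g(e_pz^{-r})$ by induction on $r$, so that $gb_j=b'_j$ for $j\le\ell$. For $r=0$ this prescribes $s$ independent vectors of $V$, which we complete to a basis. For $r>0$, when the value is not prescribed, take any preimage of $g(e_pz^{1-r})$ under $z$. The map $g$ commutes with $z$ and is invertible on $V$. So $g\in G$, and it carries the given flag to $U_\bullet$.

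The line \eqref{e line} at the given flag is $\kk v$, which yields the second statement.
\end{proof}

We take characters for the product of the diagonal torus of $GL(V)$ and the group that rescales $z$. The coordinate function dual to $e_pz^{-r}$ is given the character $x_pt^r$.

\begin{lemma}\label{l Euler}
The equivariant Euler characteristic of $\LL$ on $X$ is
\[
H(\Psi_\sigma;\lambda)(x_1,\dots,x_N;t).
\]
\end{lemma}

\begin{proof}
Let $u_j$ be the class of $(U_j/U_{j-1})^*$ in equivariant $K$-theory, so that $[\LL]=u_1^{\lambda_1}\cdots u_\ell^{\lambda_\ell}$. The map $z:z^{-1}U_{a(j)}\to U_{a(j)}$ is onto, has kernel $V$, and lowers depth by one. Hence
\[
[\mathcal E_j^*]=(x_1+\dots+x_N)+t(u_1+\dots+u_{a(j)})-(u_1+\dots+u_{j-1}).
\]
For $k\ge0$, pushing forward along the $j$th projective bundle sends $u_j^k$ to the class of the $k$th symmetric power of $\mathcal E_j^*$. This class is the coefficient of $w_j^k$ in
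\[
\frac{\prod_{i<j}(1-w_ju_i)}{\prod_{p}(1-w_jx_p)\prod_{i\le a(j)}(1-tw_ju_i)} .
\]
Apply this for $j=\ell,\ell-1,\dots,1$. Only nonnegative powers of the $u_i$ occur. The result is the coefficient of $w^\lambda$ in
\[
\prod_{j,p}\frac1{1-w_jx_p}\ \prod_{i<j}\Bigl(1-\frac{w_j}{w_i}\Bigr)\prod_{(i,j)\in\Psi_\sigma}\frac1{1-tw_j/w_i},
\]
expanded as a power series in $x$ and $t$. The coefficient of $w^\gamma$ in the first two products is $s_\gamma$, and multiplication by $w_j/w_i$ acts on these coefficients as $R_{ij}$. This gives \eqref{e Catalan}.
\end{proof}

\subsection{}
It remains to show that this Euler characteristic is the character of $D^*$. We recall the result on Bott--Samelson varieties that we need.

Work with the Kac--Moody group of type $\widehat{\mathfrak{sl}}_N$ over $\kk$. For $i\in\ZZ/N\ZZ$, let $V_i$ be the Weyl module of the $i$th fundamental weight, with highest weight vector $v_i$. Let $Z$ be the Bott--Samelson variety of a word $i_1\cdots i_q$, not necessarily reduced, and let $m_1,\dots,m_q\ge0$. A point $[g_1,\dots,g_q]$ of $Z$ determines the line
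\[
\textstyle\bigotimes_k(\kk\,g_1\cdots g_kv_{i_k})^{\otimes m_k}\ \subset\ \bigotimes_kV_{i_k}^{\otimes m_k}.
\]
Let $\LL_{\mathbf m}$ be the dual of the resulting line bundle.

\begin{theorem}[\cite{Ku,Ma,LaLiM}]\label{t BS}
In every characteristic, $H^i(Z,\LL_{\mathbf m})=0$ for $i>0$, and every global section of $\LL_{\mathbf m}$ is the restriction of a linear function on $\bigotimes_kV_{i_k}^{\otimes m_k}$.
\end{theorem}

In the language of \cite{LaLiM}, the second statement says that $H^0(Z,\LL_{\mathbf m})$ is dual to a generalized Demazure module.

We use the lattice description of $Z$. An \emph{affine flag} is a chain $(\Lambda_k)_{k\in\ZZ}$ of lattices in $V((z))$, with one-dimensional steps and $\Lambda_{k+N}=z^{-1}\Lambda_k$. The standard flag has $\Lambda_k=zV[[z]]+\langle e_1,\dots,e_k\rangle$ for $0\le k\le N$. A point of $Z$ is a sequence of affine flags starting from the standard one, in which step $k$ changes only the members with index congruent to $i_k$ modulo $N$.

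The module $V_i$ embeds in the semi-infinite wedge space of charge $i$. This remains true in positive characteristic, because the canonical basis of $V_i$ is unitriangular with respect to the wedge basis \cite{LLT}. Under this embedding, $\kk\,g_1\cdots g_kv_{i_k}$ is the Pl\"ucker line of the member of index $i_k$ after step $k$. Suppose a lattice $\Lambda$ contains $zV[[z]]$, with quotient $U\subset E$ of dimension $j$. Then its Pl\"ucker line is $\bigwedge^jU$, inside the copy of $\bigwedge^jE$ obtained by wedging with the Pl\"ucker vector of $zV[[z]]$.

\begin{proposition}\label{p character}
In every characteristic, the character of $D^*$ is
\[
H(\Psi_\sigma;\lambda)(x_1,\dots,x_N;t).
\]
\end{proposition}

\begin{proof}
Take the word made of $\ell$ consecutive blocks, where block $j$ is
\[
N+a(j)-1,\ \ N+a(j)-2,\ \ \dots,\ \ j+1,\ \ j\pmod N .
\]
For a point of $Z$, let $L_j$ be the member of index $j$ after block $j$, and put $L_0=zV[[z]]$.

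Just before block $j$, the members of indices $a(j),\dots,j-1$ are $L_{a(j)},\dots,L_{j-1}$. This follows by induction on $j$: these residues do not occur in block $j$, and $a(j+1)\ge a(j)$.

Write $(\Lambda_k)$ for the flag before block $j$, and put $c=N+a(j)$. Then $\Lambda_{j-1}=L_{j-1}$ and $\Lambda_c=z^{-1}L_{a(j)}$. Block $j$ chooses a chain
\[
L_j=\Lambda'_j\subset\Lambda'_{j+1}\subset\cdots\subset\Lambda'_{c-1}\subset\Lambda_c,
\qquad\text{with }\Lambda_{k-1}\subset\Lambda'_k .
\]
So $L_{j-1}\subset L_j\subset z^{-1}L_{a(j)}$. Every such $L_j$ not contained in $\Lambda_{c-1}$ comes from exactly one chain, namely $\Lambda'_k=\Lambda_{k-1}+L_j$. Therefore $U_j=L_j/L_0$ defines a birational, and hence surjective, morphism $\pi:Z\to X$.

Assign the multiplicity $\lambda_j-\lambda_{j+1}$ to the last letter of block $j$, and multiplicity $0$ to all other letters. The lines defining $\LL_{\mathbf m}$ are then the lines \eqref{e line}, and $\LL_{\mathbf m}=\pi^*\LL$. By Lemma \ref{l dense} these lines span $D$. Theorem \ref{t BS} now gives $D^*\cong H^0(Z,\pi^*\LL)$, and shows that the character of this space is the Euler characteristic of $\pi^*\LL$.

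This Euler characteristic does not depend on $\kk$, since $Z$ is smooth and projective over $\ZZ$ and the line bundle and torus action are defined over $\ZZ$. For $\kk=\CC$ we have $R\pi_*\mathcal O_Z=\mathcal O_X$, because $\pi$ is a birational morphism of smooth projective varieties. Lemma \ref{l Euler} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}]
Choose $\sigma$ as in Lemma \ref{l link}(ii). For $\kk=\CC$, Lemma \ref{l pairing} shows that $M_{\lambda,\mu}\otimes\CC$ is dual to $D_{1^n}$. Since $N\ge n$, Schur--Weyl duality identifies its Frobenius series with the character of $D^*$. So (i) follows from Proposition \ref{p character}.

For any $\kk$, the same two results show that the rank of $\beta_{\lambda,\mu}$ on the degree $e$ part of $P_\lambda\otimes\kk$ is the coefficient of $t^ex_1\cdots x_n$ in $H(\Psi(\theta);\lambda)$. Rank is unchanged by field extension, so this proves (ii).

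For (iii), apply (i) to both $\theta$ and $\theta'$, and use \eqref{e dual}.
\end{proof}

\subsection{}
The proof of (i) applies to an arbitrary link, and $M_{\lambda,\mu}$ depends only on $\lambda$ and $\mu$. This gives the following.

\begin{corollary}
For any link $\sigma$, we have $H(\Psi_\sigma;\lambda)=\F_{M_{\lambda,\mu}}$, where $\mu$ lists the sums of $\lambda$ along the strands. In particular, two links with the same strand sums have the same Catalan function of weight $\lambda$.
\end{corollary}

By Theorem \ref{t main}(ii), all nonzero elementary divisors of $\beta_{\lambda,\mu}$ equal $1$. The duality behind \eqref{e dual} therefore holds integrally.

\begin{corollary}
Over $\ZZ$, the module $M_{\mu',\lambda'}$ is isomorphic to $M_{\lambda,\mu}^\vee\otimes\sgn$, shifted by $|\eta|$.
\end{corollary}

We can also place these modules inside the Garsia--Procesi modules. By \cite[Theorem 2.18]{BMP},
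\[
H(\Psi(\theta);\lambda)=\sum_{T\in\mathcal T(\theta)}t^{\mathrm{charge}(T)}s_{\sh(T)},
\]
where $\mathcal T(\theta)$ is the set of semistandard tableaux of weight $\lambda$ that are catabolizable for $\Psi(\theta)$ in the sense of that paper. Put $n(\lambda)=\sum_i(i-1)\lambda_i$.

\begin{corollary}\label{c ideal}
Let $\theta=\kappa/\eta$ link $\lambda$ to $\mu$.
\begin{enumerate}
\item[(i)] The module $S^\mu$ occurs exactly once in degree $n(\lambda)-|\eta|$ of $R_\lambda$, and in no higher degree. The ideal generated by this copy has Frobenius series
\[
\sum_{T\in\mathcal T(\theta)}t^{\mathrm{cocharge}(T)}s_{\sh(T)} .
\]
\item[(ii)] The number of tableaux in $\mathcal T(\theta)$ of shape $\nu$ and charge $e$ equals the number in $\mathcal T(\theta')$ of shape $\nu'$ and charge $|\eta|-e$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\kk=\CC$. Let $X^0$ and $D^0$ be the variety and the span for the link $i\mapsto i+1$, which has one strand. Then $X\subseteq X^0$, so $D\subseteq D^0$ by Lemma \ref{l dense}.

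By the proof of Lemma \ref{l pairing}, $D^0_{1^n}$ is generated by one $\Sym_n$-invariant vector, of depth $n(\lambda)$. Identify $e_iz^{-r}$ with $y_i^r/r!$, so that $y_i$ acts by differentiation. Up to nonzero scalars, the components of this vector are then the products of Vandermonde determinants on the blocks of set partitions of type $\lambda'$. Their common annihilator is the defining ideal of $R_\lambda$ \cite{BG}. Hence $D^0_{1^n}\cong R_\lambda\otimes\CC$, with depth $e$ in degree $n(\lambda)-e$.

By Lemma \ref{l minimal}, $S^\mu$ occurs at most once in depth $d$ of $W_{1^n}$, and never in smaller depth. The submodule $D_{1^n}$ is generated by its part of depth $d$. That part is $S^\mu$, as we see by putting $t=0$ in Theorem \ref{t main}(iii). Statement (i) now follows from Theorem \ref{t main}(i), since cocharge is $n(\lambda)$ minus charge. Statement (ii) is Theorem \ref{t main}(iii).
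\end{proof}

Our proof of Corollary \ref{c ideal}(ii) does not produce a bijection.

\begin{remark}
Neither side of the correspondence extends without change.

Take $\lambda=311$ and $\mu=32$, which are not skew-linked. The only copy of $S^\mu$ in $R_\lambda$ generates an ideal whose character, graded by charge, is $s_{311}+ts_{32}$. This is not $H(\Psi;\lambda)$ for any root ideal $\Psi$ on $[3]$. Indeed, every nonempty root ideal contains $(1,3)$, and then $ts_{41}$ appears.

In the other direction, the root ideal $\Psi=\{(1,3),(2,3)\}$ does not come from a link. Here $H(\Psi;321)=s_{321}+t(s_{42}+s_{33})$. Its top degree part is not a single Schur function, so it is not the character of a skew-linked module.
\end{remark}

\end{document}
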